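\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assum}{Assumption}[section]
\newtheorem{exm}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}_n}
\newcommand{\Hn}{\mathcal{H}_n}
\newcommand{\hb}{\hat b}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of posterior consistency for nonparametric\\
conditional moment restricted models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liao and Jiang (2011) showed that a quasi-posterior built from a
conditional moment restriction concentrates near the identified region,
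under truncated and thin-tail priors on a growing sieve. We give a short
proof of this result. By Markov's inequality, one draw from the posterior
nearly minimizes a penalized sample risk. A comparison of a ball with a
shell bounds the error for all the priors at once. The same inequality
gives their consistency theorems for nonparametric instrumental
regression, the normal prior included, under weaker conditions and with
no truncation argument. It also covers a random sieve dimension.
\end{abstract}

\section{Introduction}

Suppose that an unknown function $g_0$ of a variable $X$ satisfies
\begin{equation}\label{model}
E\bigl(\rho(Z,g_0)\mid W\bigr)=0,
\end{equation}
where $(Z,W)$ is observed, $X$ is part of $Z$, and $\rho$ is a known
real-valued residual.

\begin{exm}[Nonparametric IV regression]\label{exiv}
The choice $\rho(Z,g)=Y-g(X)$, with $Z=(Y,X)$, gives the regression of
$Y$ on an endogenous $X$ with instrument $W$ (the NPIV model).
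\end{exm}

\begin{exm}[Nonparametric quantile IV regression]\label{exq}
For a quantile level $u\in(0,1)$, take $\rho(Z,g)=I_{(Y\le g(X))}-u$.
This residual is neither linear nor continuous in $g$.
\end{exm}

The solutions of (\ref{model}) in a Banach space
$(\mathcal H,\|\cdot\|_s)$ form the \emph{identified region} $\Theta_I$.
It is the zero set of the risk
\[
G(g)=E\bigl\{[E(\rho(Z,g)\mid W)]^2\bigr\}.
\]
The region may have many elements, and a function with small risk may
still be far from it. Sieve minimum distance estimators for
(\ref{model}) were developed by \citet{AC}, \citet{NP} and \citet{CP}.

\citet{LJ}, hereafter LJ, put a prior on the sieve coefficients and
updated it with the limited information likelihood of \citet{Kim}. Their
main result, Theorems 3.3 and 3.4, is that the posterior concentrates on
every neighborhood of $\Theta_I$. They derive it from a variant of an
inequality of \citet{JT}, by checking tail, approximation and uniform
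convergence conditions for each type of prior. For the NPIV model they
also prove uniform convergence on growing boxes, and they treat the normal
prior by a separate technique. Later, \citet{Kato} obtained optimal rates
in the identified NPIV model by constructing tests, and \citet{Kan}
studied Gaussian process priors. Those papers use other quasi-likelihoods
and other assumptions. See \citet{SM} for rates of general Gibbs
posteriors.

Our proof treats a single posterior draw as an estimator, and has two
ingredients.
\begin{enumerate}
\item The draw nearly minimizes the sample risk plus a penalty
(Lemma~\ref{draw}). With the right penalty, this one statement shows both
that the draw has small risk and that it avoids the tail of the prior.
\item All the priors have radially nonincreasing densities, so a ball near
the origin has at least the average density of a shell further out
(Lemma~\ref{shell}). No normalizing constant of a prior and no volume of a
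ball has to be computed.
\end{enumerate}
In the NPIV model we add that the square root of the sample risk is
exactly the $L^2(W)$ norm of a reweighted histogram. The triangle
inequality then controls it on the whole sieve, and the distinction
between the priors disappears.

The first ingredient is known in substance. Bounding the denominator of a
posterior by the prior mass of a good set goes back to \citet{Sch} and is
also the basis of LJ's proof. Without the penalty, Lemma~\ref{draw} is the
utility bound of \citet{MT} for the exponential mechanism. Its proof uses
the identity of \citet{GD}, and bounds for a single draw are familiar in
PAC-Bayesian theory \citep{Cat}. Once the draw is known to be a near
minimizer, we argue as one does for penalized sieve estimators \citep{CP}.
The histogram calculation adapts the usual one for partitioning estimates
\citep[Chapter~4]{GKKW}. What we contribute is the choice of penalty, the
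common treatment of the priors, and the resulting short route. No result
of LJ or of the other papers is assumed.

Section~\ref{s2} gives the inequality for one draw. Section~\ref{s3}
proves the main result, Theorem~\ref{main}. Sections~\ref{s4} and~\ref{s5}
treat the NPIV model and a random sieve dimension, and Section~\ref{s6}
concludes.

Throughout, $|\cdot|$ is the Euclidean norm and $X^n$ is the whole sample.
An inequality $U_n\le V_n+O_p(a_n)$ means that $(U_n-V_n)_+=O_p(a_n)$.
Sample risks and their suprema are taken to be measurable.

\section{A general posterior inequality}\label{s2}

\subsection{Sieve approximation}

Fix $\phi_1,\phi_2,\ldots\in\mathcal H$ and a sequence $q_n\to\infty$. For
$b\in\R^{q_n}$ let $g_b=\sum_{i\le q_n}b_i\phi_i$, and let $\Hn$ be the
space of these functions. We write $G(b)$ for $G(g_b)$. A sample risk
$\bar G:\R^{q_n}\to[0,\infty)$ and a prior $\pi=\pi_n$ define the
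posterior
\begin{equation}\label{post}
P(db\mid X^n)=\frac{L(b)\,\pi(db)}{\int L\,d\pi},
\qquad L(b)=e^{-n\bar G(b)/2}.
\end{equation}
Let $\hb$ be one draw from (\ref{post}). Probability statements about
$\hb$ refer to the joint law of $(X^n,\hb)$. Since
$P(\hb\in A_n)=E\,P(A_n\mid X^n)$, we have
\[
P(\hb\in A_n)\to1\quad\Longleftrightarrow\quad P(A_n\mid X^n)\to^p1 .
\]
Posterior consistency is therefore ordinary consistency of $g_{\hb}$.

\subsection{One draw from the posterior}

\begin{lem}\label{draw}
Let $h=h_n\ge0$ be nonrandom functions with $\int e^{h/2}d\pi=O(1)$, and
let $S=S_n$ be nonrandom sets with $\pi(S)>0$. Then
\[
n\bar G(\hb)+h(\hb)\le n\sup_S\bar G+2\log\frac1{\pi(S)}+O_p(1).
\]
\end{lem}

\begin{proof}
Put $N=\int L\,d\pi$. By (\ref{post}), the variable
$Ne^{h(\hb)/2}/L(\hb)$ has conditional mean $\int e^{h/2}d\pi$ given
$X^n$. It is therefore $O_p(1)$ by Markov's inequality. Take logarithms
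and use $N\ge\pi(S)\inf_SL$.
\end{proof}

\section{Conditional moment restricted model}\label{s3}

\subsection{Limited information likelihood}

Let $W$ take values in $[0,1]^d$. Partition this cube into $k_n^d$ cubes
$R_j$ of side $1/k_n$, where $k_n\to\infty$. The sample risk of LJ is
\begin{equation}\label{Gbar}
\bar G(b)=\sum_j\frac1{\hat v_j}
\Bigl(\frac1n\sum_{i=1}^n\rho(Z_i,g_b)I_{(W_i\in R_j)}\Bigr)^2,
\qquad \hat v_j=\frac1n\sum_{i=1}^nI_{(W_i\in R_j)},
\end{equation}
with empty cells omitted. For a sequence $B_n\to\infty$, let
$\F=[-B_n,B_n]^{q_n}$. The assumptions below carry the same numbers as in
LJ; see Remark~\ref{conv} for how we read them.

\begin{assum}\label{a1}
The observations $(Z_i,W_i)$, $i\le n$, are i.i.d.
\end{assum}

\begin{assum}\label{a2}
$\sup_{\F}|\bar G-G|=O_p(\lambda_n)$, where $0<\lambda_n\to0$.
\end{assum}

\begin{assum}\label{a3}
(i) The $\phi_i$ are orthonormal in $L^2(X)$. (ii) For some
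$g_0\in\Theta_I$, a bounded sequence $b^*=b_n^*\in\R^{q_n}$ satisfies
$\|g_{b^*}-g_0\|_s\to0$.
\end{assum}

\begin{assum}\label{a4}
For some $C$ and all $g_1,g_2\in\mathcal H$,
$E|\rho(Z,g_1)-\rho(Z,g_2)|\le C\,E|g_1(X)-g_2(X)|$.
\end{assum}

We fix a constant $M$ with $|b^*|+1\le M$ for all $n$.

\subsection{The priors}

LJ consider the four priors in the following table, with
$\sigma,\beta,r>0$ fixed. The first two are the \emph{truncated priors}.
To each prior we attach a radius $D_n$ and a penalty $h$.
\[
\begin{array}{l|l|l|l}
\text{prior}&\text{density proportional to}&D_n&h(b)\\\hline
\text{uniform}&I_{(b\in\F)}&2B_n\sqrt{q_n}&0\\
\text{truncated normal}&e^{-|b|^2/(2\sigma^2)}I_{(b\in\F)}
  &2\sigma\sqrt{q_n}&0\\
\text{normal}&e^{-|b|^2/(2\sigma^2)}&2\sigma\sqrt{q_n}&0\\
\text{thin-tail}&|b|^{r-q_n}e^{-\beta^r|b|^r}&2M&\beta^r|b|^r
\end{array}
\]
Under the thin-tail prior, $\beta^r|b|^r$ is standard exponential in every
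dimension. Hence $\int e^{h/2}d\pi\le2$ in all four cases.

\begin{lem}\label{shell}
Let $S$ be the ball with center $b^*$ and nonrandom radius $t_n\in(0,1]$.
For each of the four priors,
\begin{equation}\label{key}
\bar G(\hb)+\frac{h(\hb)}n\le\sup_S\bar G
+O_p\Bigl(\frac{q_n}n\log\frac{D_n}{t_n}\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $A=\{M\le|b|\le D_n\}$, and take $n$ so large that $B_n\ge M$,
$D_n\ge2M$ and, for the thin-tail prior, $q_n\ge r$. As
$S\subset\{|b|\le M\}\subset\F$, the density at any point of $S$ is at
least the density at any point of $A$. Therefore
\[
\pi(S)\ge\frac{\vol S}{\vol A}\,\pi(A)\ge(t_n/D_n)^{q_n}\pi(A).
\]
The factor $\pi(A)$ is bounded away from zero. For the thin-tail prior it
does not depend on $n$. The other priors have i.i.d.\ coordinates with
second moment at most $D_n^2/(4q_n)$, so $\pi(|b|>D_n)\le1/4$, while
$\pi(|b|<M)\le\pi(|b_1|<M)^{q_n}\to0$. Now apply Lemma~\ref{draw}. Its
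$O_p(1)$ term is absorbed because $D_n/t_n\ge2$.
\end{proof}

\subsection{Posterior consistency}

Let $m_b(w)=E(\rho(Z,g_b)\mid W=w)$ and
$\gamma_n=1+\sup_{b\in\F,\,w}|m_b(w)|$. We consider the two settings of
LJ.
\begin{itemize}
\item[(a)] The prior is truncated, with $B_n=o(n)$ if it is uniform. Put
\[
\xi_n=\max\Bigl\{G(b^*),\ \lambda_n,\ \frac{q_n}n\log(\gamma_nn)\Bigr\}.
\]
\item[(b)] The prior is thin-tail, and $B_n$ (called $B_n^*$ in LJ) is
such that
\[
\xi_n=\max\bigl\{G(b^*),\ \lambda_n,\ \gamma_ne^{-n\lambda_n/q_n}\bigr\}
\quad\text{satisfies}\quad\xi_n=o(B_n^r/n).
\]
\end{itemize}

\begin{theorem}[Risk consistency; LJ, Theorems 3.1 and 3.2]\label{risk}
Suppose Assumptions \ref{a1}--\ref{a4} hold, in setting (a) or (b), and
$\xi_n\to0$. Then $G(\hb)=O_p(\xi_n)$. In particular,
$P(G(g_b)<\delta_n\mid X^n)\to^p1$ whenever $\xi_n=o(\delta_n)$.
\end{theorem}

\begin{proof}
Take $t_n=1/(n\gamma_n)$ in (a) and $t_n=e^{-n\lambda_n/q_n}$ in (b). In
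both cases
\begin{equation}\label{radius}
\gamma_nt_n=O(\xi_n),\qquad \frac{q_n}n\log\frac{D_n}{t_n}=O(\xi_n).
\end{equation}
The first bound is immediate. For the second, in (a) we have $q_n=o(n)$,
so $\log D_n=O(\log n)$. In (b), $t_n\le\xi_n\to0$ forces
$q_n/n=o(\lambda_n)$, and the left side equals
$\lambda_n+(q_n/n)\log(2M)$.

For large $n$ the ball $S$ of Lemma~\ref{shell} lies in $\F$. For
$b\in S$, Assumptions \ref{a4} and \ref{a3}(i) give
\[
G(b)-G(b^*)=E\bigl[m_b(W)^2-m_{b^*}(W)^2\bigr]
\le2\gamma_nC\,E|g_b(X)-g_{b^*}(X)|\le2C\gamma_nt_n .
\]
Thus $\sup_S\bar G=O_p(\xi_n)$ by Assumption~\ref{a2}, and (\ref{key}) and
(\ref{radius}) yield
\[
\bar G(\hb)+h(\hb)/n=O_p(\xi_n).
\]
Both terms on the left are nonnegative. In (b) the second one gives
$|\hb|^r=O_p(n\xi_n)=o_p(B_n^r)$, so $P(\hb\in\F)\to1$. In (a), $\hb\in\F$
always. Hence $G(\hb)\le\bar G(\hb)+O_p(\lambda_n)=O_p(\xi_n)$.
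\end{proof}

Let $\dist(g,\Theta_I)=\inf_{g'\in\Theta_I}\|g-g'\|_s$ and
\[
\Delta_n(\varepsilon)=\inf\{G(g):g\in\Hn,\ \dist(g,\Theta_I)\ge\varepsilon\}.
\]

\begin{theorem}[Posterior consistency; LJ, Theorems 3.3 and 3.4]\label{main}
Suppose Assumptions \ref{a1}--\ref{a4} hold, in setting (a) or (b), and
$\xi_n=o(\Delta_n(\varepsilon))$ for every $\varepsilon>0$. Then, for
every $\varepsilon>0$,
\[
P\bigl(\dist(g_b,\Theta_I)<\varepsilon\mid X^n\bigr)\to^p1 .
\]
\end{theorem}

\begin{proof}
We may assume that some $g\in\bigcup_n\Hn$ has
$\dist(g,\Theta_I)\ge\varepsilon$, as otherwise there is nothing to prove.
Its coefficients lie in $\F$ for all large $n$, so
$\Delta_n(\varepsilon)\le G(g)<\infty$ and $\xi_n\to0$. By
Theorem~\ref{risk}, $G(\hb)<\Delta_n(\varepsilon)$ with probability
tending to one. On this event $\dist(g_{\hb},\Theta_I)<\varepsilon$.
\end{proof}

\begin{remark}\label{conv}
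We have written out two conditions that LJ do not display in Theorems 3.3
and 3.4.

(1) The boundedness of $b^*$ follows from the rest of Assumption~\ref{a3}
whenever $\|\cdot\|_s$ dominates the $L^2(X)$ norm, because
$|b^*|^2=E\,g_{b^*}(X)^2$. This covers the $L^2$ and supremum norms, and
Sobolev norms when $X$ has a bounded density. LJ state the condition in
their Assumption 4.3. Without it, $b^*$ need not lie in the support of a
truncated prior.

(2) The condition $B_n=o(n)$ comes from their Theorem 3.1. We keep it only
for the uniform prior, where some such bound is necessary. For instance,
in Example~\ref{exq} let $u=1/2$, let $X=W$ be uniform and independent of
$Y\sim N(0,1)$, and use the $L^2$ norm and the Haar basis with $q_n=k_n$ a
power of $2$ of order $\log n$. The other hypotheses then hold for every
$B_n\to\infty$. But $\bar G\le1/4$ gives
$P(|b|<\varepsilon\mid X^n)\le e^{n/8}(\varepsilon/B_n)^{q_n}$, which
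tends to zero for $B_n=e^n$.
\end{remark}

\section{Nonparametric instrumental variable regression}\label{s4}

\subsection{The model}

We now specialize to Example~\ref{exiv}, with $\mathcal H=L^2(X)$, its
usual norm and inner product, and orthonormal $\phi_i$. Write
$\|\cdot\|_W$ for the norm of $L^2(W)$. The next three assumptions are
Assumptions 4.2, 4.3 and 4.5 of LJ, whose $\varphi(\eta_j^2)$ is our
$\kappa_j$.

\begin{assum}\label{b1}
There is a constant $C$ such that, for each
$U\in\{Y,\phi_1(X),\phi_2(X),\ldots\}$, we have
$\sup_wE(U^2\mid W=w)\le C$, and $m_U(w)=E(U\mid W=w)$ is $C$-Lipschitz.
\end{assum}

\begin{assum}\label{b2}
For some $g_0\in\Theta_I$ and some $\eta_j\downarrow0$, the projection
$g_{b^*}$ of $g_0$ on $\Hn$ satisfies $\|g_{b^*}-g_0\|_s=O(\eta_{q_n})$.
\end{assum}

\begin{assum}\label{b3}
For a positive nonincreasing sequence $\kappa_j$ and constants
$C_1,C_2>0$,
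\begin{itemize}
\item[(i)] $G(g)\ge C_1\sum_j\kappa_j\langle g-g_0,\phi_j\rangle^2$ for
all $g\in L^2(X)$;
\item[(ii)] $G(b^*)\le C_2\sum_j\kappa_j\langle g_{b^*}-g_0,\phi_j\rangle^2$.
\end{itemize}
\end{assum}

Since $|b^*|\le\|g_0\|_s$, we may take $M=\|g_0\|_s+1$.

\subsection{The sample risk as a norm}

\begin{lem}\label{norm}
Under Assumptions \ref{a1} and \ref{b1}, there are random variables
$e_n\ge0$ with $Ee_n^2=O\bigl(q_n(k_n^d/n+k_n^{-2})\bigr)$ such that,
almost surely,
\[
\bigl|\bar G(b)^{1/2}-G(b)^{1/2}\bigr|\le e_n(1+|b|)
\qquad\text{for all }b\in\R^{q_n}.
\]
\end{lem}

\begin{proof}
Let $p_j=P(W\in R_j)$, and discard the cells with $p_j=0$, which are
almost surely empty. For a variable $U$, let $\bar U_j$ be its sample mean
in cell $j$ (zero if the cell is empty), and put
\[
\hat m_U=\sum_j(\hat v_j/p_j)^{1/2}\,\bar U_j\,I_{R_j}.
\]
For $U=Y-g_b(X)$ we have $\|\hat m_U\|_W^2=\bar G(b)$ and
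$\|m_U\|_W^2=G(b)$. Both $\hat m_U$ and $m_U$ are linear in $U$. By the
triangle and Cauchy--Schwarz inequalities, the stated bound holds with
$e_n^2=\sum_U\|\hat m_U-m_U\|_W^2$, where the sum is over
$U\in\{Y,\phi_1(X),\ldots,\phi_{q_n}(X)\}$.

Fix one such $U$ and let $\mu_j=E(U\mid W\in R_j)$. By orthogonality,
\[
\|\hat m_U-m_U\|_W^2=\sum_j\bigl(\hat v_j^{1/2}\bar U_j-p_j^{1/2}\mu_j\bigr)^2
+\Bigl\|m_U-\sum_j\mu_jI_{R_j}\Bigr\|_W^2 .
\]
The last term is at most $C^2d/k_n^2$ by the Lipschitz condition. Given
the cell of each observation, $\hat v_j^{1/2}\bar U_j$ has mean
$\hat v_j^{1/2}\mu_j$ and variance at most $\Var(U\mid W\in R_j)/n$. Also
$E(\hat v_j^{1/2}-p_j^{1/2})^2\le E(\hat v_j-p_j)^2/p_j\le1/n$. So each of
the at most $k_n^d$ terms of the sum has expectation at most
$\{\Var(U\mid W\in R_j)+\mu_j^2\}/n\le C/n$.
\end{proof}

\subsection{Ill-posedness and posterior consistency}

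\begin{theorem}[Posterior consistency, all priors]\label{iv}
Suppose Assumptions \ref{a1} and \ref{b1}--\ref{b3} hold, and
\[
\zeta_n:=q_n\Bigl(\frac{k_n^d}n+\frac1{k_n^2}+\frac{\log n}n\Bigr)
=o(\kappa_{q_n}).
\]
Use any of the four priors, with $B_n=o(n)$ if it is uniform. Then
\[
\|g_{\hb}-g_0\|_s^2=O_p\bigl(\eta_{q_n}^2+\zeta_n/\kappa_{q_n}\bigr)=o_p(1).
\]
\end{theorem}

\begin{proof}
Write $\kappa=\kappa_{q_n}$ and $\eta=\eta_{q_n}$. Keep only the terms
$j\le q_n$ in Assumption~\ref{b3}(i), and note that these terms vanish in
(ii). With Bessel's inequality, this gives
\begin{equation}\label{link}
G(b)\ge C_1\kappa|b-b^*|^2,\qquad G(b^*)=O(\kappa\eta^2).
\end{equation}
Conditional expectation is a contraction in $L^2$, so
$G(b)^{1/2}\le G(b^*)^{1/2}+|b-b^*|$. Take $t_n=n^{-1/2}$ in
Lemma~\ref{shell}. Since $e_n^2=O_p(\zeta_n)$, Lemma~\ref{norm} gives
$\sup_S\bar G=O_p(\kappa\eta^2+\zeta_n)$. Also $q_n=o(n)$, so
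$\log(D_n/t_n)=O(\log n)$, and (\ref{key}) gives
$\bar G(\hb)=O_p(\kappa\eta^2+\zeta_n)$. By (\ref{link}) and
Lemma~\ref{norm},
\[
(C_1\kappa)^{1/2}|\hb-b^*|\le G(\hb)^{1/2}
\le\bar G(\hb)^{1/2}+e_nM+e_n|\hb-b^*| .
\]
As $e_n=o_p(\kappa^{1/2})$, the last term can be moved to the left. Hence
$|\hb-b^*|^2=O_p(\eta^2+\zeta_n/\kappa)$. Finally,
$\|g_{\hb}-g_0\|_s^2=|\hb-b^*|^2+O(\eta^2)$.
\end{proof}

\begin{cor}[LJ, Theorems 4.3 and 4.4]\label{ivcor}
Suppose Assumptions \ref{a1} and \ref{b1}--\ref{b3} hold, and let
$\tau_n=k_n^{3d/2}/\sqrt n+1/k_n$. Assume one of the following:
\begin{itemize}
\item[(i)] the prior is truncated and $q_n^2B_n^2\tau_n=o(\kappa_{q_n})$;
\item[(ii)] the prior is thin-tail with $r>2$, and
$(n^{2/r}q_n^2\tau_n)^{r/(r-2)}=o(\kappa_{q_n})$;
\item[(iii)] the prior is normal and $q_n\tau_n^{1/3}=o(\kappa_{q_n})$.
\end{itemize}
Then $P(\|g_b-g_0\|_s<\varepsilon\mid X^n)\to^p1$ for every
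$\varepsilon>0$. The same therefore holds for $\dist(g_b,\Theta_I)$.
\end{cor}

\begin{proof}
Note that $\tau_n\ge n^{-1/2}$ and $\kappa_{q_n}\le\kappa_1$. Each
condition implies $q_n\tau_n=o(\kappa_{q_n})$. This is clear in (i), where
also $B_n^2=O(\sqrt n)$. In (ii) the left side equals
$q_n^2\tau_n(nq_n^2\tau_n)^{2/(r-2)}\ge q_n\tau_n$. In (iii) it holds
because $\tau_n\to0$. Thus $\tau_n\to0$ in every case, and
$\zeta_n\le q_n(\tau_n^2+n^{-1}\log n)=O(q_n\tau_n)$. Apply
Theorem~\ref{iv}.
\end{proof}

\begin{remark}
Conditions (i)--(iii) are the rate conditions of LJ. We did not use their
Assumptions 4.1 and 4.4, their restriction $r>6d+4$, or point
identification for the normal prior. If $\Theta_I$ has several elements,
the limit is the element $g_0$ that appears in Assumptions \ref{b2} and
\ref{b3}.
\end{remark}

\section{Random sieve dimension}\label{s5}

Fix one of the four types of prior. Let $\pi^{(q)}$ be its version in
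dimension $q\le Q_n$, extended by zeros to $\R^{Q_n}$, where
$Q_n\to\infty$. A uniform prior on $q$ gives the mixture
$\pi=Q_n^{-1}\sum_{q\le Q_n}\pi^{(q)}$.

\begin{theorem}[Random dimension; cf.\ LJ, Theorem 5.1]
Theorems \ref{risk}, \ref{main} and \ref{iv} and Corollary~\ref{ivcor}
hold for the mixture prior, if their hypotheses hold with $q_n=Q_n$.
\end{theorem}

\begin{proof}
We still have $\int e^{h/2}d\pi\le2$, and $\pi(S)\ge\pi^{(Q_n)}(S)/Q_n$.
This adds at most $2\log Q_n\le2Q_n$ to the bound of Lemma~\ref{draw}, so
(\ref{key}) holds with $q_n=Q_n$. The proofs use the prior only through
(\ref{key}) and the fact that a truncated prior is supported on $\F$,
which is also true of the mixture.
\end{proof}

\section{Conclusion and discussion}\label{s6}

All the consistency statements above come from (\ref{key}), which says
that a posterior draw is an approximate penalized sieve minimum distance
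estimator. The form of a prior matters only through a radially
nonincreasing density, a shell of nonvanishing mass, and either bounded
support or one exponential moment. In the NPIV model the last requirement
is unnecessary, because the sample risk itself keeps the draw bounded.

The rate in Theorem~\ref{iv} is a by-product, and we do not claim that it
is optimal. For optimal rates and for the limiting shape of related
quasi-posteriors, see \citet{Kato} and \citet{Kan}.

\begin{thebibliography}{99}

\bibitem[Ai and Chen(2003)]{AC}
Ai, C. and Chen, X. (2003). Efficient estimation of models with
conditional moment restrictions containing unknown functions.
\emph{Econometrica} \textbf{71} 1795--1843.

\bibitem[Catoni(2007)]{Cat}
Catoni, O. (2007). \emph{PAC-Bayesian Supervised Classification: The
Thermodynamics of Statistical Learning}. IMS Lecture Notes--Monograph
Series \textbf{56}.

\bibitem[Chen and Pouzo(2012)]{CP}
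Chen, X. and Pouzo, D. (2012). Estimation of nonparametric conditional
moment models with possibly nonsmooth generalized residuals.
\emph{Econometrica} \textbf{80} 277--321.

\bibitem[Gelfand and Dey(1994)]{GD}
Gelfand, A. E. and Dey, D. K. (1994). Bayesian model choice: Asymptotics
and exact calculations. \emph{J. Roy. Statist. Soc. Ser. B} \textbf{56}
501--514.

\bibitem[Gy\"orfi et al.(2002)]{GKKW}
Gy\"orfi, L., Kohler, M., Krzy\.zak, A. and Walk, H. (2002).
\emph{A Distribution-Free Theory of Nonparametric Regression}. Springer,
New York.

\bibitem[Jiang and Tanner(2008)]{JT}
Jiang, W. and Tanner, M. A. (2008). Gibbs posterior for variable selection
in high-dimensional classification and data mining. \emph{Ann. Statist.}
\textbf{36} 2207--2231.

\bibitem[Kankanala(2025)]{Kan}
Kankanala, S. (2025). Generalized Bayes in conditional moment restriction
models. arXiv:2510.01036.

\bibitem[Kato(2013)]{Kato}
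Kato, K. (2013). Quasi-Bayesian analysis of nonparametric instrumental
variables models. \emph{Ann. Statist.} \textbf{41} 2359--2390.

\bibitem[Kim(2002)]{Kim}
Kim, J.-Y. (2002). Limited information likelihood and Bayesian analysis.
\emph{J. Econometrics} \textbf{107} 175--193.

\bibitem[Liao and Jiang(2011)]{LJ}
Liao, Y. and Jiang, W. (2011). Posterior consistency of nonparametric
conditional moment restricted models. \emph{Ann. Statist.} \textbf{39}
3003--3031. Proofs in the supplement, DOI 10.1214/11-AOS930SUPP.

\bibitem[McSherry and Talwar(2007)]{MT}
McSherry, F. and Talwar, K. (2007). Mechanism design via differential
privacy. In \emph{48th IEEE Symposium on Foundations of Computer Science}
94--103.

\bibitem[Newey and Powell(2003)]{NP}
Newey, W. K. and Powell, J. L. (2003). Instrumental variable estimation of
nonparametric models. \emph{Econometrica} \textbf{71} 1565--1578.

\bibitem[Schwartz(1965)]{Sch}
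Schwartz, L. (1965). On Bayes procedures. \emph{Z. Wahrsch. Verw. Gebiete}
\textbf{4} 10--26.

\bibitem[Syring and Martin(2023)]{SM}
Syring, N. and Martin, R. (2023). Gibbs posterior concentration rates
under sub-exponential type losses. \emph{Bernoulli} \textbf{29}
1080--1108.

\end{thebibliography}

\end{document}
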